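\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
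\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Regular paths and a B\'ezout bound\\ for detecting embedded components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a numerical algorithm that finds all associated components of a polynomial ideal through a given point, using only the generators and the point. Its embedded component test tracks at most one regular path per variable, in systems whose size depends only on local multiplicities. We also prove a B\'ezout inequality for embedded points. It yields a deterministic stopping criterion whose dependence on the degree of the generators is optimal.
\end{abstract}

\section{Introduction}

Numerical algebraic geometry represents a variety by approximations of generic points, which it finds by tracking solution paths of polynomial systems~\cite{SW}. Let $I$ be the ideal of $R=\bC[x_1,\dots,x_N]$ generated by $F=(f_1,\dots,f_m)$. Numerical irreducible decomposition~\cite{SVW} provides such points for the minimal primes of $I$. Numerical primary decomposition~\cite{Leykin} aims at all {\em components}, that is, all $\bV(P)$ with $P\in\Ass(R/I)$, including the embedded ones. It produces {\em suspect components}, each of which has to be confirmed or discarded. This led Krone and Leykin~\cite{KL} to the following question.

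\begin{problem}[Main Problem]\label{prob:main}
Given $F$, a point $y\in\bV(I)$, and generic points $y_1,\dots,y_r$ on some of the components through $y$, decide whether any further component passes through $y$.
\end{problem}

Their algorithm treats the case in which $y$ is generic on a suspect component and the list consists of all components that strictly contain the suspect. It samples those components, finds the initial ideal of the homogenized system, and searches through Macaulay dual spaces of increasing order. The search terminates, but no bound on the order is given. The later numerical methods of~\cite{CHKL} apply to components that are not embedded. Chen, H\"ark\"onen and Leykin~\cite{CHL} list as open the efficient numerical computation of points on embedded components and of their excess dual spaces. Symbolic methods do solve these problems, but their general degree bounds are doubly exponential in the dimension~\cite{MR}.

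We measure the cost by local invariants. Choose generic linear coordinates centered at $y$, let $\fm=\ideal{x_1,\dots,x_N}$, and put $I_j=I+\ideal{x_1,\dots,x_j}$. Define
\[
h_j=\dim_\bC\,(I_j:\fm^\infty)/I_j,\qquad H=\prod_{j=1}^{N-1}(1+h_j).
\]
Thus $h_j$ is the multiplicity of $y$ as an isolated or embedded point of a generic slice of codimension $j$ through $y$. The point $y$ is a component of $I$ exactly when $h_0>0$. Note that $h_0$ does not enter $H$.

\begin{theorem}\label{thm:main}
Let $F$ have degree at most $\delta$, where $\delta\ge2$, and be given by a straight-line program of length $L\ge m+N$.
\begin{enumerate}
\item From $F$ and $y$ alone one can decide, with probability one, whether $h_0>0$. The test tracks at most $N$ paths. Each consists of regular solutions of a square system that has fewer than $H$ unknowns and is evaluated in $L(2H)^{O(1)}$ operations. Only derivatives of $F$ of order less than $2H$ are involved. The test does not use $\delta$, and it also applies to analytic $F$.
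\item We have $h_0\le H^{N^3}\delta^N$. A deterministic algorithm computes $h_0$, and a primary component at $y$ if there is one, in $L(2H)^{O(N^3)}\delta^N\log\delta$ operations in $\bC$. Among ideals generated in degree at most $\delta$, the dual space of $I$ at $y$ of order $2H^{N^3+1}\delta^N$ determines $h_0$.
\item The exponent $N$ of $\delta$ is optimal, both for $h_0$ and for the order of the dual space, already when $H=3\cdot2^{N-2}$. The dependence of the order on $H$ cannot be removed.
\item From $F$ and $y$ alone one can compute, with probability one, a generic point on every component through $y$. Problem~\ref{prob:main} is thereby solved for an arbitrary point and an arbitrary list of components.
\end{enumerate}
\end{theorem}

We also obtain a basis of the excess dual space at $y$ (Proposition~\ref{prop:component}). In Example~\ref{ex:sharp}, dual spaces at $y$ give no answer up to order $(\delta-1)^N$, while the systems in part~(1) have at most $N$ unknowns.

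Several ideas come from earlier work. The elimination in \S\ref{sec:devissage} is a form of the d\'evissage of Raynaud and Gruson~\cite{RG}, and is close to the inductive flatness criterion of Adamus, Bierstone and Milman~\cite{ABM}. Coefficients of Weierstrass polynomials serve as unknowns of regular systems in the symbolic algorithms of~\cite{AMR,ACH}. For isolated solutions, regular systems that encode the multiplicity structure appear in~\cite{HMS}. What we add is a single triangular system of controlled size, which is built without a standard basis, and the B\'ezout bound.

The algebraic preliminaries are in \S\ref{sec:prelim}, and the regular systems are constructed in \S\ref{sec:systems}. The algorithms of \S\ref{sec:algorithms} prove parts (1) and (4) of the theorem. Parts (2) and (3) are proved in \S\ref{sec:bezout}. The numerical assumptions and the limits of the method are discussed in \S\ref{sec:conclusion}.

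\section{Preliminaries}\label{sec:prelim}

Let $y=0$. Write $\cO_j=\bC\{x_1,\dots,x_j\}$ for the ring of convergent power series, and put
\[
\cO=\cO_N,\qquad A=\cO/I\cO,\qquad A_j=A/\ideal{x_1,\dots,x_j}A.
\]
Let $\Gamma(M)$ be the largest submodule of finite length of a finite module $M$. Since $\cO$ is faithfully flat over $R_\fm$, we have $\Gamma(A)=(I:\fm^\infty)/I$ and $h_j=\dim\Gamma(A_j)$. The last formula defines $h_j$ for analytic $F$. In particular, $h_N=1$.

\subsection{Coordinates, dual spaces and pivots}\label{sec:basics}

Call the coordinates {\em admissible} if, for every $j\ge1$, the $x_j$-power torsion of $A_{j-1}$ has finite length. This torsion then equals $\Gamma(A_{j-1})$. The condition holds when $x_j$ avoids the finitely many non-maximal associated primes of $A_{j-1}$, so generic coordinates are admissible.\footnote{For polynomial $F$, coordinate changes whose entries are algebraically independent over the field generated by the coefficients are conjugate under automorphisms of $\bC$. Hence almost all coordinates give the same numbers $h_j$.} From now on the coordinates are admissible.

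The {\em truncated dual space} $D_0^k[I]$ consists of the linear functionals on $R$ that vanish on $I+\fm^{k+1}$, and $D_0[I]=\bigcup_kD_0^k[I]$. The {\em excess dual space} of~\cite{CHL} is $D_0[I]/D_0[I:\fm^\infty]$. Restriction embeds it in the dual of $\Gamma(A)$.

We use the following facts about a matrix of rank $\rho$ over $\bC\{s\}$. The dimension of the torsion of its cokernel is the least order of a $\rho\times\rho$ minor. Gaussian elimination that always takes a pivot of least order finds $\rho$ pivots. Their rows and columns form a minor of least order, and that order is the sum of the orders of the pivots. The pivots of order at most $k$ can be found from the matrix modulo $s^{k+1}$.

\subsection{Eliminating one variable at a time}\label{sec:devissage}

We define matrices $\Phi_j$ over $\cO_j$, starting from the row $\Phi_N=(f_1\ \cdots\ f_m)$. Given $\Phi_j$ with $j\ge1$, let $\Psi_j(s)=\Phi_j(0,\dots,0,s)$ and let $\rho_j$ be its rank over $\bC\{s\}$.
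\begin{enumerate}
\item[(i)] Select a $\rho_j\times\rho_j$ minor $g_j$ of $\Phi_j$ whose restriction to the $x_j$-axis has least order $d_j$. Let $w_j\in\cO_{j-1}[x_j]$ be its Weierstrass polynomial, which has degree $d_j$. If $\rho_j=0$, then $g_j=w_j=1$.
\item[(ii)] Let $\Phi_j'$ consist of the rows of $\Phi_j$ that meet the selected minor. The ring $\cO_j/\ideal{w_j}$ is free over $\cO_{j-1}$ with basis $1,x_j,\dots,x_j^{d_j-1}$. Replace each entry of $\Phi'_j$ by its multiplication matrix in this basis, and call the result $\Phi_j^\flat$.
\item[(iii)] Select a largest square block $G_{11}$ of $\Phi_j^\flat$ that is invertible at the origin. After reordering rows and columns, write
\[
\Phi_j^\flat=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix}
\quad\text{and put}\quad \Phi_{j-1}=G_{22}-G_{21}G_{11}^{-1}G_{12}.
\]
\end{enumerate}
Let $M_j=\coker\Phi_j$. By Cramer's rule $w_j$ kills $\coker\Phi'_j$. Therefore
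\[
\coker\Phi_j'\cong\coker\Phi_j^\flat\cong M_{j-1},
\]
and we may regard $M_{j-1}$ as an $\cO_j$-module killed by $w_j$.

\begin{lemma}\label{lem:devissage}
The matrix $\Phi_j$ has $h_j$ rows and vanishes at the origin. For $j\ge1$ we have $d_j=h_{j-1}$ and, with $e_j=h_j-\rho_j$, an exact sequence of $\cO_j$-modules
\begin{equation}\label{eq:seq}
0\to\cO_j^{e_j}\to M_j\to M_{j-1}\to0
\end{equation}
that splits over $\cO_{j-1}$. Consequently, as $\cO_j$-modules,
\begin{equation}\label{eq:dec}
A\cong M_j\oplus\bigoplus_{i>j}\cO_i^{e_i}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion and \eqref{eq:dec} hold for $j=N$. Assume them for some $j\ge1$, and let $\fp=\ideal{x_1,\dots,x_{j-1}}\subset\cO_j$.

Reducing \eqref{eq:dec} modulo $\fp$ shows that the $\bC\{x_j\}$-module $A_{j-1}$ is the direct sum of $\coker\Psi_j$ and a torsion-free module. By admissibility, the torsion of $\coker\Psi_j$ has dimension $h_{j-1}$. Hence $d_j=h_{j-1}$. The least order of a maximal minor of $\Phi'_j$ on the $x_j$-axis is also $d_j$, so $\coker\Phi_j^\flat(0)$ has dimension $h_{j-1}$. It follows that $\Phi_{j-1}$ has $h_{j-1}$ rows and vanishes at the origin.

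Let $\iota:\cO_j^{e_j}\to M_j$ send the basis to the generators indexed by the rows discarded in (ii). Its cokernel is $M_{j-1}$. We show that $\iota$ is injective. For $i<j$, the kernel of $x_i$ on $M_j/\ideal{x_1,\dots,x_{i-1}}M_j$ is a summand of its kernel on $A_{i-1}$. The latter has finite length, so it is killed by a power of $x_j$ and vanishes on localizing at $\fp$. Thus $(M_j)_\fp$ is zero or has depth $j-1$. By the Auslander--Buchsbaum formula it is free over $(\cO_j)_\fp$. Its rank is that of $\coker\Psi_j$, namely $e_j$. Since $w_j\notin\fp$, the map $\iota_\fp$ is surjective, hence bijective. So $\ker\iota$ is a torsion submodule of a free module, and is zero.

Finally, $w_jM_j\subset\iota(\cO_j^{e_j})$. Multiply by $w_j$, apply $\iota^{-1}$, and take the quotient of Weierstrass division by $w_j$. This is an $\cO_{j-1}$-linear left inverse of $\iota$, and \eqref{eq:dec} follows for $j-1$.
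\end{proof}

Because $\Psi_j(0)=0$, the lemma shows that
\begin{equation}\label{eq:criterion}
h_{j-1}>0\iff\Psi_j\ne0.
\end{equation}
In particular, $h_j=0$ implies $h_{j-1}=\dots=h_0=0$. By \eqref{eq:dec}, the origin is isolated in $\bV(I)$ exactly when all $e_j$ vanish.

\section{Regular triangular systems}\label{sec:systems}

The entries of $\Phi_l$ are power series in $l$ variables. We now show that their values are obtained by solving a regular system.

Fix $l\ge0$ with $h_l>0$, together with the minors and blocks selected for $j>l$. Let $S$ be a commutative $\bC$-algebra. A {\em triangular set} $p_{l+1},\dots,p_N$ defines a tower of algebras
\[
B_l=S,\qquad B_j=B_{j-1}[x_j]/\ideal{p_j},
\]
where $p_j\in B_{j-1}[x_j]$ is monic of degree $h_{j-1}$. Each $B_j$ is free over $S$, with a monomial basis of size $h_l\cdots h_{j-1}$. Let $c$ be the vector of coordinates, in these bases, of the non-leading coefficients of all the $p_j$.

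For $u\in S^l$ we define matrices $\varphi_j=\varphi_j(u,c)$ over $B_j$. Start with $\varphi_N=F(u,x_{l+1},\dots,x_N)$. To pass from $\varphi_j$ to $\varphi_{j-1}$, imitate (ii) and (iii): keep the selected rows, replace each entry by its multiplication matrix over $B_{j-1}$, and take the Schur complement of the selected block. This is defined when the selected blocks are invertible. Our system is
\[
\Sigma_l:\qquad\text{the selected minor of $\varphi_j(u,c)$ is zero in $B_j$},\qquad j=l+1,\dots,N.
\]
Its parameters are $u$ and its unknowns are $c$. The number of equations and the number of unknowns both equal $\sum_{j>l}h_l\cdots h_{j-1}$, which is less than $H$ when $l\ge1$.

For polynomial $F$ the system is rational in $(u,c)$. When $l\ge1$, a ring operation in $B_j$ costs $(2H)^{O(1)}$ operations in $S$, and all matrices have at most $H$ rows and $mH$ columns. Determinants and adjugates can be computed in polynomial time without division. So $\Sigma_l$, its Jacobian and $\varphi_l$ are evaluated in $L(2H)^{O(1)}$ operations.

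Define the {\em start solution} $c^l$, over $S=\bC$ and for $u=0$, by taking each $p_j$ in turn to be the image of $w_j$ in $B_{j-1}[x_j]$. This makes sense because $w_j$ is a Weierstrass polynomial, so each $B_j$ is local and the variables are nilpotent in it.

More generally, let $S$ be a local analytic algebra with maximal ideal $\fm_S$, and let $(u,c)\equiv(0,c^l)$ modulo $\fm_S$. Then the $B_j$ are local analytic algebras, and substitution gives compatible maps $\cO_j\to B_j$. Taking $S=\bC\{u,c-c^l\}$ defines $\Sigma_l$ near $(0,c^l)$ for analytic $F$ as well.

\begin{proposition}\label{prop:regular}
The point $c^l$ is a regular solution of $\Sigma_l$ for $u=0$. The analytic solution $c(u)$ through it satisfies
\[
\varphi_l(u,c(u))=\Phi_l(u).
\]
With $u=(x_1,\dots,x_l)$, its polynomials $p_j$ are the images of the $w_j$, and
$\ideal{p_{l+1},\dots,p_N}=\ideal{w_{l+1},\dots,w_N}$ in $\cO$.
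\end{proposition}

\begin{proof}
Let $S$ be a local analytic algebra and $(u,c)\equiv(0,c^l)$ modulo $\fm_S$. Write $\bar w_j$ for the image of $w_j$ in $B_{j-1}[x_j]$. Suppose that $\varphi_j$ is the image of $\Phi_j$, as it is for $j=N$. The minor $g_j$ is a unit times $w_j$, so the $j$th equation says that $p_j$ divides $\bar w_j$. Both polynomials are monic of degree $h_{j-1}$, so this means $p_j=\bar w_j$. In that case the map $\cO_j/\ideal{w_j}\to B_j$ respects the bases of powers of $x_j$. Hence the selected block is invertible and $\varphi_{j-1}$ is the image of $\Phi_{j-1}$.

Applied to $S=\bC$, this shows that all selected blocks are invertible at $(0,c^l)$. They are then invertible for every $S$, $u$ and $c$ as above. By descending induction, $\Sigma_l$ is equivalent to
\[
p_j=\bar w_j\qquad(j=l+1,\dots,N).
\]
The right side depends only on $u$ and $p_{l+1},\dots,p_{j-1}$. So for each $u$ there is exactly one solution $c\equiv c^l$.

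For $S=\bC[\varepsilon]/\ideal{\varepsilon^2}$ and $u=0$, uniqueness says that the square Jacobian with respect to $c$ has no kernel. Taking $S=\cO_l$ and $u=(x_1,\dots,x_l)$ gives the remaining assertions.
\end{proof}

\begin{remark}\label{rem:continuation}
For polynomial $F$ the parameters need not be small. Let $\cX$ be the irreducible component through $(0,c^l)$ of the variety of regular solutions of $\Sigma_l$. The projection $\cX\to\bC^l$ is a finite covering outside a hypersurface. For almost every $u$, the segment $\{tu:0<t\le1\}$ misses that hypersurface. So $c^l$ continues along the segment through regular solutions, and the end point avoids any prescribed proper subvariety of $\cX$. The same argument applies when $u$ is confined to a line through the origin.
\end{remark}

\section{Algorithms for embedded components}\label{sec:algorithms}

\subsection{Components of dimension $0$}

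The algorithm frees the variables one by one. Each path supplies the start solution of the next.

\begin{algorithm}\label{alg:test} $(h_0,\dots,h_{N-1})=\operatorname{SliceMultiplicities}(F)$
\begin{algorithmic}[1]
\REQUIRE $F$, vanishing at the origin, in admissible coordinates.
\ENSURE the numbers $h_j$, and $(\Sigma_l,c^l)$ for all $l$ with $h_l>0$.
\smallskip\hrule\smallskip
\STATE $h_N\gets1$; $\Sigma_N\gets$ the empty system
\FOR{$l=N,N-1,\dots,1$}
\STATE let $c(s)$ be the solution of $\Sigma_l$ for $u=(0,\dots,0,s)$ with $c(0)=c^l$, and let $\psi(s)=\varphi_l(u,c(s))$
\STATE track $c(s)$ to a random value $s_0$; $\rho\gets\rank\psi(s_0)$ \label{line:rank}
\IF{$\rho=0$}
\STATE set $h_{l-1},\dots,h_0$ to $0$ and {\bf return}
\ENDIF
\STATE expand $c(s)$ and $\psi(s)$ at $s=0$ until elimination finds $\rho$ pivots
\STATE select the minor given by the pivots; $h_{l-1}\gets$ its order
\STATE compute $\Phi_l^\flat(0)$ from $\psi(s)\bmod s^{h_{l-1}}$ and select a largest invertible block; this defines $\Sigma_{l-1}$
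\STATE $c^{l-1}\gets$ the triangular set formed by $x_l^{h_{l-1}}$ and $c(x_l)\bmod x_l^{h_{l-1}}$ \label{line:start}
\ENDFOR
\smallskip\hrule\smallskip
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness and termination]
Suppose that $\Sigma_l$ and $c^l$ are correct. By Proposition~\ref{prop:regular}, $\psi=\Psi_l$ near $s=0$. By Remark~\ref{rem:continuation}, the path is regular and $\rho=\rho_l$ for almost every $s_0$. For analytic $F$ the same holds for almost every small $s_0$. If $\rho=0$, the output is correct by \eqref{eq:criterion}. Otherwise the pivots are found after finitely many terms, and they give a minor as in~(i). Its order is $h_{l-1}$ by Lemma~\ref{lem:devissage}. At $x_1=\dots=x_{l-1}=0$ the polynomial $w_l$ becomes $x_l^{h_{l-1}}$. The other polynomials in Line~\ref{line:start} are the images of $w_{l+1},\dots,w_N$ by Proposition~\ref{prop:regular}. So that line produces $c^{l-1}$.
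\end{proof}

The origin is a component exactly when the pass $l=1$ is reached and $\psi(s_0)\ne0$. It is then embedded unless $\rho=h_l$ in every pass. To obtain just this answer, stop at Line~\ref{line:rank} of the last pass.

In a pass with $l\ge2$, expansions modulo $s^{h_{l-1}+1}$ suffice. Up to the stopping point, $F$ is therefore evaluated only in algebras of dimension at most $H$, or $2H$ when a Jacobian is needed. Evaluation in an algebra of dimension $n$ involves only derivatives of order less than $n$. This proves Theorem~\ref{thm:main}(1).

Completing the last pass describes the component itself. Let $\pi:R\to M_0=\bC^{h_0}$ be the composite of $R\to A$ and the surjections in \eqref{eq:seq}. To compute $\pi(g)$, append $g$ to $F$, run the recursion of \S\ref{sec:systems} at $c^0$, and follow the new entry through the first column of each multiplication matrix.

\begin{proposition}\label{prop:component}
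Let $h_0>0$, and let $p_1,\dots,p_N$ be the triangular set $c^0$. Then $Q=I+\ideal{p_1,\dots,p_N}$ is $\fm$-primary and $I=(I:\fm^\infty)\cap Q$. The coordinates of $\pi$ lie in $D_0[I]$ and represent a basis of the excess dual space.
\end{proposition}

\begin{proof}
The only common zero of the $p_j$ is the origin, and they generate $\ideal{w_1,\dots,w_N}$ in $\cO$. The map $A\to M_{j-1}$ is $\cO_j$-linear and $w_j$ kills its target. Hence $\pi$ vanishes on $Q$. The module $\Gamma(A)$ is killed by a power of $x_1$, while the kernels $\cO_j^{e_j}$ in \eqref{eq:seq} have no $x_1$-torsion. So $\pi$ induces an injection of $\Gamma(A)=(I:\fm^\infty)/I$ into $M_0$, which is bijective by dimension. Both assertions follow.
\end{proof}

\begin{example}
Let $F=(x_2^2-x_1^dx_2,\ x_2^{d+1})$ with $d\ge2$. Then $\Psi_2=(s^2\ \ s^{d+1})$, so $h_1=2$. With $p_2=x_2^2+c_1x_2+c_0$, the system $\Sigma_1$ reads $c_0=c_1+s^d=0$. Along its solution path
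\[
\psi(s)=\begin{pmatrix}0&0&0&0\\0&0&s^{d^2}&s^{d^2+d}\end{pmatrix}.
\]
One evaluation shows that the origin is embedded, and the pivot gives $h_0=d^2$.
\end{example}

\subsection{Components of positive dimension}

Now let $F$ be polynomial and $I\ne0$. We use the following consequence of the slicing theorem of Krone and Leykin~\cite[\S4.2]{KL}: for a generic affine plane of codimension $l$, the $0$-dimensional components of the restriction of $I$ to the plane are exactly its intersection points with the $l$-dimensional components of $I$.

This reduces the test for any suspect component to Algorithm~\ref{alg:test}. Moreover, the systems $\Sigma_l$ themselves provide enough suspects.

\begin{algorithm}\label{alg:npd} $\cN=\operatorname{LocalNPD}(F)$
\begin{algorithmic}
\REQUIRE $F$, vanishing at the origin, in generic coordinates.
\ENSURE pairs $(l,z)$, where $z$ is a generic point on an $l$-dimensional component through the origin; every such component is represented.
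\smallskip\hrule\smallskip
\STATE run Algorithm~\ref{alg:test}
\STATE $\cN\gets\{(0,0)\}$ if $h_0>0$, and $\cN\gets\emptyset$ otherwise
\FORALL{$l\in\{1,\dots,N-1\}$ with $h_l>0$}
\STATE track the solution $c^l$ of $\Sigma_l$ from $0$ to a random $u\in\bC^l$
\FORALL{zeros $\zeta$ of the triangular set $c(u)$ with $F(u,\zeta)=0$}
\IF{Algorithm~\ref{alg:test} finds that $\zeta$ is a component of $F(u,x_{l+1},\dots,x_N)$}
\STATE add $(l,(u,\zeta))$ to $\cN$
\ENDIF
\ENDFOR
\ENDFOR
\smallskip\hrule\smallskip
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness and termination]
Call the points $(u,\zeta)$ given by the triangular sets {\em candidates}. Their number is at most $\sum_{l=1}^{N-1}h_l\cdots h_{N-1}<H$.

Fix $l$ and a variety $Z=\bV(q_1,\dots,q_a)$. A candidate lies on $Z$ exactly when the determinant of multiplication by $\sum t_iq_i$ on $B_N$ is the zero polynomial in $t$. This is a closed condition on the irreducible variety $\cX$ of Remark~\ref{rem:continuation}. So it holds at the end of the random path if and only if it holds along $c(u)$ for all small $u$. In that case $0\in Z$, because the origin is the only candidate for $u=0$. With the slicing theorem, this shows that every output point lies on an $l$-dimensional component through the origin. It is generic there because $u$ is.

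Conversely, let $P\subset\fm$ be an associated prime of dimension $l\ge1$. By flatness, $E=\cO/P\cO$ embeds in $A=M_N$. Suppose that $E$ embeds $\cO_j$-linearly in $M_j$, where $j>l$. Then $E$ is a finite $\cO_j$-module of dimension less than $j$, so it meets $\cO_j^{e_j}$ trivially. By \eqref{eq:seq} it embeds $\cO_j$-linearly in $M_{j-1}$, and therefore $w_j\in P\cO$. By induction $w_{l+1},\dots,w_N\in P\cO$, and $E$ embeds in $M_l$. Thus $h_l>0$, and $E$ is finite of dimension $l$ over $\cO_l$. The germ of $\bV(P)$ consequently projects onto the germ of $\bC^l$. By Proposition~\ref{prop:regular}, $\bV(P)$ contains a candidate for every small $u$. It therefore contains one at the end of the path, and that candidate passes the test.
\end{proof}

In general the tests at the candidates use new generic coordinates. When $u$ is small, the old coordinates can be kept, and all the systems again have fewer than $H$ unknowns:

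\begin{lemma}
If $z\in\bV(I)$ is close to the origin, then the coordinates $x-z$ are admissible at $z$, and the multiplicities at $z$ satisfy $h_j(z)\le h_j$.
\end{lemma}

\begin{proof}
Near the origin our matrices define coherent sheaves. Mark their stalks at the projections of $z$ by a superscript, and let $E_j^z$ be the stalk of $\coker\Phi_j'$. By coherence, the sequence $0\to(\cO_j^z)^{e_j}\to M_j^z\to E_j^z\to0$ is exact. Since $w_j$ kills $E_j^z$, it splits over $\cO^z_{j-1}$ as in Lemma~\ref{lem:devissage}. The module $M^z_{j-1}$ is the direct sum of the stalks of $\coker\Phi'_j$ at the roots of $w_j(z_1,\dots,z_{j-1},x_j)$, so $E_j^z$ is a summand of it. Hence $A^z$ is an $\cO_j^z$-linear summand of $M_j^z\oplus\bigoplus_{i>j}(\cO_i^z)^{e_i}$.

Reduce modulo the $x_i-z_i$ with $i<j$. The $(x_j-z_j)$-power torsion of the reduction of $A^z$ then embeds in the reduction of $M^z_{j-1}$, which has dimension at most $h_{j-1}$.
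\end{proof}

To solve Problem~\ref{prob:main}, run Algorithm~\ref{alg:npd} at $y$ and at each $y_i$. Let $V_i$ be the component on which $y_i$ is generic. Every component through $y_i$ contains $V_i$, so the output points of least dimension at $y_i$ lie on $V_i$. Repeated runs thus give $\dim V_i$ and any number of generic points on $V_i$. As in~\cite{SVW}, project these points generically to $\bC^{\dim V_i+1}$ and interpolate, in increasing degree, the equation of the image of $V_i$. With probability one, this equation decides which output points at $y$ lie on $V_i$. There is a further component exactly when some output pair $(l,z)$ at $y$ has $z$ on no $V_i$ of dimension $l$. This proves Theorem~\ref{thm:main}(4).

\begin{remark}
It is left open in~\cite[\S3]{KL} whether the isosingular sets of~\cite{HW} recover all embedded components. They do not. For $F=(x_2^2,\,x_3^2,\,x_1x_2x_3)$ the Jacobian vanishes along the whole $x_1$-axis. The first deflation appends all its entries, and the resulting ideal is $\ideal{x_2,x_3}$. Every solution has deflation sequence $3,1,1,\dots$, so the axis is the only isosingular set. Yet $I:x_2x_3=\fm$.
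\end{remark}

\section{A B\'ezout bound for embedded points}\label{sec:bezout}

To replace the random value $s_0$ by a finite expansion, we need to know how late a pivot can appear. The following inequality answers this, and it holds for many points at once.

\begin{theorem}\label{thm:bezout}
Let $I$ be generated in degree at most $\delta$, and let $Y\subset\bV(I)$ be a finite set on which $x_1$ is injective. Suppose that at each $y\in Y$ the coordinates $x-y$ are admissible and $h_j(y)\le b_j$ for $1\le j\le N-1$. Put $H=\prod_{j=1}^{N-1}(1+b_j)$. Then
\[
\sum_{y\in Y}h_0(y)\le H^{N^3}\delta^N.
\]
\end{theorem}

\subsection{Proof of the bound}

The case $N=1$ is clear. Assume that $N\ge2$, that $Y\neq\emptyset$, and that $h_0(y)>0$ for all $y\in Y$. Then all $b_j\ge1$. Let $T_y=(I:\fm_y^\infty)/I$ and $\fq_y=\Ann_RT_y$. At $y=0$, the element $x_1$ is a nonzerodivisor on $A/T_0$, so $T_0/x_1T_0$ embeds in $\Gamma(A_1)$. Thus
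\begin{equation}\label{eq:gens}
\dim T_0/x_1T_0\le b_1.
\end{equation}
In particular, each $T_y$ has at most $b_1$ generators.

A {\em branch} of an irreducible curve at $y$ is the parametrization $\gamma(\tau)$ given by a point over $y$ of its normalization. Let $\ord_\gamma\fq_y$ be the least order of $q(\gamma(\tau))$ for $q\in\fq_y$.

\begin{lemma}\label{lem:curve}
Let $\kappa=H^{1+N(N-1)/2}$. For every irreducible curve $Z\subset\bC^N$,
\[
\sum_{y\in Y}\ \sum_{\gamma}\ord_\gamma\fq_y\le\kappa\,\delta\deg Z,
\]
where $\gamma$ runs over the branches of $Z$ at $y$.
\end{lemma}

\begin{proof}
If $x_1$ is constant on $Z$, then $Z$ contains at most one point of $Y$, say the origin. Choose a linear form $\ell$ that does not vanish identically on $Z$. By \eqref{eq:gens}, $\ell^{b_1}T_0\subset x_1T_0$. The determinant trick gives $\ell^{b_1^2}\in\fq_0+\ideal{x_1}$. So the sum is at most $b_1^2\deg Z\le\kappa\deg Z$.

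Assume now that $x_1$ is not constant on $Z$. We compare $\fq_y$ with a minor of a Macaulay matrix of bounded size. Put
\[
\lambda_j=\prod_{i=1}^{j-1}(1+b_i),\qquad k_j=1+b_{j-1}\lambda_{j-1}\quad(j\ge2),\qquad \nu_j=k_2\cdots k_j,
\]
with $\lambda_1=\nu_1=1$. Then $\lambda_j=1+\sum_{i=2}^j(k_i-1)$. Also $k_j\le\lambda_j\le H$, so $\nu_j\le H^{j-1}$.

For $\xi\in\bC^N$, let $\cM(\xi)$ be the $\nu_N\times m\nu_N$ matrix formed by the multiplication matrices of the polynomials $f_i(\xi_1,\xi_2+z_2,\dots,\xi_N+z_N)$ on
\[
\bC[z_2,\dots,z_N]/\ideal{z_2^{k_2},\dots,z_N^{k_N}}.
\]
Let $\Delta$ be a minor of largest size that does not vanish identically on $Z$. Its degree is at most $\nu_N\delta$. We claim that every branch $\gamma$ at a point $y\in Y$ satisfies
\begin{equation}\label{eq:claim}
\ord_\gamma\fq_y\le\Big(\prod_{j=1}^{N-1}b_j\nu_j\Big)\ord\Delta(\gamma(\tau)).
\end{equation}
By B\'ezout's theorem the orders of $\Delta$ add up to at most $\nu_N\delta\deg Z$. Since $b_1\cdots b_{N-1}\,\nu_1\cdots\nu_N\le\kappa$, the claim implies the lemma.

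To prove it, let $y=0$ and $V=\bC\{\tau\}$. As $\gamma_1\ne0$, the substitution $x_1=\gamma_1(\tau)$ makes $V$ a finite free $\cO_1$-module. With $z_i=x_i-\gamma_i(\tau)$ we have
\[
\cO'_j:=\cO_j\otimes_{\cO_1}V=\bC\{\tau,z_2,\dots,z_j\}.
\]
For $j\ge1$ define
\[
C_j=\cO'_j/\ideal{z_2^{k_2},\dots,z_j^{k_j}},\qquad
A'_j=A\otimes_{\cO_j}C_j=\cO'_N/\ideal{F,z_2^{k_2},\dots,z_j^{k_j}}.
\]
The ring $C_j$ is free of rank $\nu_j$ over $V$. Let $U_j$ be the $\tau$-power torsion of $A'_j$.

\smallskip
{\em Step 1: $U_j$ has at most $b_j\nu_j$ generators over $V$.}
Tensor \eqref{eq:dec} with $C_j$. The summands $\cO_i\otimes_{\cO_j}C_j$ have no $\tau$-torsion. So $U_j$ is isomorphic to a $V$-submodule of $M_j\otimes_{\cO_j}C_j$. The latter has at most $b_j\nu_j$ generators, and $V$ is a principal ideal domain.

\smallskip
{\em Step 2: for $j\ge2$, the $z_j$-power torsion of $A'_{j-1}[1/\tau]$ is killed by $z_j^{k_j-1}$.}
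Tensor \eqref{eq:seq} and \eqref{eq:dec} with $C_{j-1}$ over $\cO_{j-1}$, and invert $\tau$. The sequence stays exact because it splits over $\cO_{j-1}$. All maps commute with $z_j$, which is injective on $\cO_i\otimes_{\cO_{j-1}}C_{j-1}$ for $i\ge j$. So the torsion in question embeds in the $z_j$-power torsion $W_0$ of
\[
W=(M_{j-1}\otimes_{\cO_{j-1}}C_{j-1})[1/\tau].
\]
The ring $C_{j-1}[1/\tau]$ is local Artinian, and its maximal ideal $\fn=\ideal{z_2,\dots,z_{j-1}}$ satisfies $\fn^{\lambda_{j-1}}=0$. Over this ring $W$ has at most $b_{j-1}$ generators. By Fitting's lemma $W_0$ is a direct summand of $W$, so $W_0/\fn W_0$ has dimension at most $b_{j-1}$ over $V[1/\tau]$. Since $z_j$ is nilpotent on $W_0$, we get $z_j^{b_{j-1}}W_0\subset\fn W_0$. Hence $z_j^{b_{j-1}\lambda_{j-1}}W_0=0$.

\smallskip
{\em Step 3: comparison of annihilators.}
Let $\varepsilon_j$ be the least order in $\tau$ of $q|_{z=0}$, for $q\in\Ann_{\cO'_N}U_j$. Let $j\ge2$. By Step~2, if $a\in A'_{j-1}$ and $z_j^{k_j}a\in U_{j-1}$, then $z_j^{k_j-1}a\in U_{j-1}$. So the kernel of the natural map $U_{j-1}\to U_j$ lies in $z_jU_{j-1}$. If $q$ kills $U_j$, it follows that $qU_{j-1}\subset z_jU_{j-1}$. By Step~1 and the determinant trick,
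\[
q^{\,b_{j-1}\nu_{j-1}}\in\Ann U_{j-1}+\ideal{z_j}.
\]
Setting $z=0$ gives $\varepsilon_{j-1}\le b_{j-1}\nu_{j-1}\varepsilon_j$.

It remains to examine the two ends of this chain. The module $U_1$ contains $T_0\otimes_{\cO_1}V$, whose annihilator is $\fq_0\cO'_N$ by flatness. So $\ord_\gamma\fq_0\le\varepsilon_1$. The $V$-module $A'_N$ is the cokernel of $\cM(\gamma(\tau))$. A branch is Zariski dense in $Z$, so $\Delta(\gamma(\tau))$ is a nonzero minor of largest size of this matrix. It therefore kills the torsion $U_N$, and $\varepsilon_N\le\ord\Delta(\gamma(\tau))$. This proves \eqref{eq:claim}.
\end{proof}

In the language of Cutkosky, Ein and Lazarsfeld~\cite{CEL}, the lemma bounds the $s$-invariant of $\bigcap_y\fq_y$. The passage from that invariant to a multiplicity is standard.

\begin{proof}[Proof of Theorem~\ref{thm:bezout}]
Blow up $\bP^N$ along the finite scheme defined by $\bigcap_y\fq_y$. Let $E$ be the exceptional Cartier divisor, let $\Lambda$ be the pullback of a hyperplane, and put $D=\kappa\delta\Lambda-E$. On a contracted curve $D$ has positive degree, because $-E$ is relatively ample. Any other irreducible curve is the strict transform of a curve $Z\subset\bP^N$. On it $D$ has degree $\kappa\delta\deg Z-\sum_{y,\gamma}\ord_\gamma\fq_y$, which is nonnegative by Lemma~\ref{lem:curve}. So $D$ is nef.

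By Kleiman's theorem~\cite[\S1.4]{Laz}, a nef divisor has nonnegative top self-intersection. Moreover, $-(-E)^N$ is the sum of the Hilbert--Samuel multiplicities $e(\fq_y)$; see~\cite[\S4.3]{Fulton}. Since $\Lambda$ can be chosen disjoint from $E$,
\[
0\le D^N=(\kappa\delta)^N-\sum_{y\in Y}e(\fq_y).
\]
As $R$ is Cohen--Macaulay, $\dim_\bC R/\fq_y\le e(\fq_y)$. Each $T_y$ has at most $b_1$ generators, so
\[
\sum_{y\in Y}h_0(y)\le b_1(\kappa\delta)^N\le H^{1+N+N^2(N-1)/2}\delta^N\le H^{N^3}\delta^N.\qedhere
\]
\end{proof}

\subsection{A deterministic stopping criterion}

We return to a single point, with $b_j=h_j$. The next statement completes the proof of Theorem~\ref{thm:main}(2).

\begin{corollary}\label{cor:stop}
Let $I$ be generated in degree at most $\delta$. In Line~\ref{line:rank} of Algorithm~\ref{alg:test}, one may instead take $\rho$ to be the number of pivots of $\psi(s)$ modulo $s^{K_l+1}$, where
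\[
K_l=\delta^N\prod_{j=l}^{N-1}(1+h_j)^{N^3}.
\]
The algorithm is then deterministic and uses $L(2H)^{O(N^3)}\delta^N\log\delta$ operations.

Let $I'$ also be generated in degree at most $\delta$, with the coordinates admissible for both ideals. If $D_0^k[I']=D_0^k[I]$ for $k=2H^{N^3+1}\delta^N$, then $I$ and $I'$ have the same numbers $h_0,\dots,h_{N-1}$.
\end{corollary}

\begin{proof}
The number $K_l$ is known at the start of pass $l$. Theorem~\ref{thm:bezout}, applied to the slice $x_1=\dots=x_{l-1}=0$, gives $h_{l-1}\le K_l$. So every pivot has order at most $K_l$. Since $c^l$ is regular, Newton iteration with fast multiplication of series computes $c(s)$ and $\psi(s)$ modulo $s^{K_l+1}$ in $L(2H)^{O(1)}K_l\log K_l$ operations. Elimination fits in the same bound. In the last pass we omit the selection of a block, which is needed for neither $h_0$ nor $c^0$.

Equality of the dual spaces means $I+\fm^{k+1}=I'+\fm^{k+1}$. Hence $I$ and $I'$ have lists of generators that agree modulo $\fm^{k+1}$. The deterministic algorithm is correct on both lists, because the bound $h_{l-1}\le K_l$ concerns only the ideals. In pass $l$, the series $c(s)$ and $\psi(s)$ modulo $s^{K_l+1}$ are determined by $\Sigma_l$ and $\varphi_l$ over $S=\bC[s]/\ideal{s^{K_l+1}}$. There the input is evaluated in local algebras of dimension at most $(K_l+1)H\le k$, in which $\fm^{k+1}$ vanishes. By descending induction on $l$, the two runs coincide.
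\end{proof}

\subsection{Lower bounds}

Two examples prove Theorem~\ref{thm:main}(3).

\begin{example}\label{ex:sharp}
Let $N\ge2$ and $d=\delta-1\ge1$. Put
\[
J'=\ideal{x_2-x_1^d,\ \dots,\ x_N-x_{N-1}^d},\qquad J=J'+\ideal{x_N^d},
\]
and let $I=x_NJ$ and $I'=x_NJ'$. Both are generated in degree at most $\delta$. We have $R/J'\cong\bC[x_1]$ and $R/J\cong\bC[x_1]/\ideal{x_1^{d^N}}$. The exact sequence
\[
0\to R/J\xrightarrow{\ x_N\ }R/I\to R/\ideal{x_N}\to0
\]
shows that the origin is an embedded point of $I$ with $h_0=(\delta-1)^N$. The same sequence for $J'$ shows that it is not a component of $I'$. However, $x_N^{d+1}\equiv x_Nx_1^{d^N}$ modulo $I'$, so
\[
D_0^k[I]=D_0^k[I']\quad\text{for all }k\le(\delta-1)^N.
\]
On a generic slice of codimension $j$, with $1\le j\le N-1$, the ideal $J$ restricts locally to the maximal ideal. So $I$ restricts to a linear form times the maximal ideal. In generic coordinates we get $h_1=\dots=h_{N-2}=1$ and $h_{N-1}=2$. Thus $H=3\cdot2^{N-2}$, and $\Sigma_1$ has $N$ unknowns, whatever the value of $\delta$.
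\end{example}

\begin{example}
For every $n$, Mayr and Meyer~\cite{MM} construct an ideal $J$ in $O(n)$ variables with the following properties. It is generated by differences of nonconstant monomials of bounded degree. A certain quadratic monomial $v$ is congruent modulo $J$ to a monomial of degree greater than $2^{2^n}$, but to no monomial properly divisible by $v$.

Only finitely many monomials are congruent to $v$. Otherwise Dickson's lemma would give two of them, $a$ and $ab$ with $b\ne1$, and then $v\equiv vb$. The sum of the coefficients of these monomials is thus a functional in $D_0[J]$, and it is nonzero on $v$. So $v$ is not in the localization of $J$ at the origin.

Adjoin one more variable, and put $I=JR$ and $I'=I+v\fm$. The new variable is a nonzerodivisor modulo $I$, so the origin is not a component of $I$. By Nakayama's lemma $v\notin I'$, so $I':v=\fm$. Since $\bV(I')$ contains the new axis, the origin is embedded for $I'$. The two ideals have the same dual spaces up to order $2^{2^n}$. Hence no bound on the order in terms of $N$ and $\delta$ alone can be singly exponential.
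\end{example}

\section{Numerical oracles and Conclusion}\label{sec:conclusion}

Algorithms~\ref{alg:test} and~\ref{alg:npd} rest on three numerical operations: tracking a regular solution of a square system, finding the roots of a univariate polynomial, and deciding the rank of a matrix. They need no numerical irreducible decomposition, and they access $F$ only through evaluation in finite-dimensional algebras.

As in~\cite{KL}, we treat the numerical operations as exact oracles. We do not bound condition numbers, rank thresholds or the number of continuation steps, and we have not implemented the algorithms. The count in Corollary~\ref{cor:stop} involves no continuation and assumes exact arithmetic.

When $H$ is bounded, the deterministic test has cost nearly linear in the B\'ezout number $\delta^N$. In general $H$ can be large, and then our bound need not improve on the bounds for Gr\"obner bases. We do not expect the exponent $N^3$ to be optimal, and we leave open whether it can be replaced by an absolute constant.

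\begin{thebibliography}{99}

\bibitem{ABM}
J.~Adamus, E.~Bierstone, and P.~D. Milman.
An inductive analytic criterion for flatness.
arXiv:1101.1938, 2011.

\bibitem{ACH}
M.~E. Alonso, F.~J. Castro-Jim\'enez, and H.~Hauser.
Encoding algebraic power series.
arXiv:1403.4104, 2014.

\bibitem{AMR}
M.~E. Alonso, T.~Mora, and M.~Raimondo.
A computational model for algebraic power series.
{\em J. Pure Appl. Algebra}, 77:1--38, 1992.

\bibitem{CHKL}
J.~Chen, M.~H\"ark\"onen, R.~Krone, and A.~Leykin.
Noetherian operators and primary decomposition.
{\em J. Symbolic Comput.}, 110:1--23, 2022.

\bibitem{CHL}
J.~Chen, M.~H\"ark\"onen, and A.~Leykin.
Local dual spaces and primary decomposition.
arXiv:2401.00597, 2024.

\bibitem{CEL}
S.~D. Cutkosky, L.~Ein, and R.~Lazarsfeld.
Positivity and complexity of ideal sheaves.
{\em Math. Ann.}, 321:213--234, 2001.

\bibitem{Fulton}
W.~Fulton.
{\em Intersection theory}.
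Springer, second edition, 1998.

\bibitem{HMS}
J.~D. Hauenstein, B.~Mourrain, and A.~Szanto.
On deflation and multiplicity structure.
{\em J. Symbolic Comput.}, 83:228--253, 2017.

\bibitem{HW}
J.~D. Hauenstein and C.~W. Wampler.
Isosingular sets and deflation.
{\em Found. Comput. Math.}, 13:371--403, 2013.

\bibitem{KL}
R.~Krone and A.~Leykin.
Numerical algorithms for detecting embedded components.
{\em J. Symbolic Comput.}, 82:1--18, 2017. arXiv:1405.7871.

\bibitem{Laz}
R.~Lazarsfeld.
{\em Positivity in algebraic geometry I}.
Springer, 2004.

\bibitem{Leykin}
A.~Leykin.
Numerical primary decomposition.
In {\em Proceedings of ISSAC 2008}, pages 165--172. ACM, 2008.

\bibitem{MM}
E.~W. Mayr and A.~R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals.
{\em Adv. Math.}, 46:305--329, 1982.

\bibitem{MR}
E.~W. Mayr and S.~Ritscher.
Dimension-dependent bounds for Gr\"obner bases of polynomial ideals.
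{\em J. Symbolic Comput.}, 49:78--94, 2013.

\bibitem{RG}
M.~Raynaud and L.~Gruson.
Crit\`eres de platitude et de projectivit\'e.
{\em Invent. Math.}, 13:1--89, 1971.

\bibitem{SVW}
A.~J. Sommese, J.~Verschelde, and C.~W. Wampler.
Numerical decomposition of the solution sets of polynomial systems into irreducible components.
{\em SIAM J. Numer. Anal.}, 38:2022--2046, 2001.

\bibitem{SW}
A.~J. Sommese and C.~W. Wampler.
{\em The numerical solution of systems of polynomials}.
World Scientific, 2005.

\end{thebibliography}

\end{document}
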